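\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbf P}
\newcommand{\KK}{\mathsf K}
\newcommand{\SSS}{\mathsf S}
\newcommand{\YY}{\mathsf Y}
\newcommand{\model}[1]{\llbracket #1\rrbracket}

\title{On Polish Spaces for the Untyped Lambda-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

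\begin{document}
\maketitle

\begin{abstract}
Complete metric spaces are a standard tool in denotational semantics. However, their use with higher-order languages normally requires linear types or guarded recursion. In this paper we show that neither restriction is inherent. We construct a non-trivial \emph{complete and separable} metric space $D$ such that the space of \emph{all} continuous maps from $D$ to $D$, with the sup-metric, is a retract of $D$. This gives a model of the untyped $\lambda$-calculus, whose theory is the equality of B\"ohm trees. Our starting point is an explicit distance between B\"ohm trees whose free variables range over a rigid continuum. The retracts of $D$ form a cartesian closed category of Polish spaces, with fixed point operators and solutions of recursive domain equations. In particular, some Polish space with more than one point is homeomorphic to its own function space in the compact-open topology.
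\end{abstract}

\section{Introduction}

Metric spaces play two roles in program semantics. They provide fixed points through Banach's theorem \cite{AN,AR}, and they measure how much two programs differ \cite{RP,AGHKC}. Both roles are hard to combine with higher-order functions: the usual categories of metric spaces are not cartesian closed, and Banach's theorem only applies to contractions. For this reason metric models tend to impose a discipline on programs, with linear or graded types to control copying and guards to control recursion.

One way around the first obstacle is to give up real-valued distances. Pistone \cite{Pistone}, building on differential logical relations \cite{DGY}, obtains models of the simply typed $\lambda$-calculus by letting the quantale of distances vary with the type, and asks for models with further structure, such as recursion. Behind this line of work lies a more basic question. How much higher-order computation can \emph{ordinary} complete metric spaces support, if a function type is read as the space of all continuous maps?

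The most demanding test is the untyped $\lambda$-calculus, where both copying and recursion are unrestricted. Its categorical models are the \emph{reflexive} objects, that is, the spaces $D$ having their function space as a retract. Scott's models \cite{Scott72} are not even $T_1$, and the published results on Hausdorff spaces are negative. Hofmann and Mislove \cite{HM} proved that compact Hausdorff models are degenerate. Rice \cite{Rice} extended this to countably compact spaces, and showed that a reflexive Tychonoff space contains no arc. These works leave open whether a non-trivial reflexive Hausdorff space exists at all.

In this paper we show that such a space exists among the \emph{Polish} spaces, i.e.\ those given by a complete and separable metric.

Our first contribution is an explicit complete metric space $D$, obtained from B\"ohm trees, on which application is non-expansive in each argument. Its points are described concretely as coherent families of trees, which we call \emph{towers}.

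Our second contribution is a definability theorem: every continuous map $D\to D$ is the application of an element of $D$. Hence $D$ is reflexive, and the continuous maps are exactly the uniform limits of $\lambda$-definable maps with parameters. The main difficulty comes from completeness. Completing a space of terms adds new points, and one must show that these create no new continuous maps.

Finally, we show that the retracts of $D$ form a cartesian closed category of complete metric spaces with unguarded recursion on terms and on types. In this category the continuous, locally Lipschitz and Lipschitz maps coincide, and exponentials carry the ordinary sup-metric.

\medskip
\paragraph*{Outline}
In Section~\ref{sec:overview} we state our results and explain the construction informally. In Section~\ref{sec:prelim} we recall what we need about continua and B\"ohm trees. In Section~\ref{sec:metric} we construct $D$, and in Section~\ref{sec:def} we prove the definability theorem. In Section~\ref{sec:ccc} we study the category of retracts of $D$.

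\section{Metric Semantics and Self-Application}\label{sec:overview}

\subsection{Reflexive Metric Spaces}

For bounded metric spaces $X,Y$, let $C(X,Y)$ be the set of all continuous maps from $X$ to $Y$, with the metric $d_{\sup}(f,g)=\sup_x d(f(x),g(x))$. Our main result is the following.

\begin{theorem}\label{thm:main}
There exist a complete separable metric space $(D,d)$ of diameter $1$, points $c_0,c_1\in D$, an operation $\cdot:D\times D\to D$ and a map $\Lambda:C(D,D)\to D$ such that:
\begin{itemize}
\item[i.] $d(a\cdot a',b\cdot b')\le d(a,b)+d(a',b')$;
\item[ii.] $\Lambda(f)\cdot b=f(b)$ for all $f\in C(D,D)$ and $b\in D$;
\item[iii.] $d(\Lambda(f),\Lambda(g))\le d(f(c_0),g(c_0))+d(f(c_1),g(c_1))$;
\item[iv.] in the resulting model of the $\lambda$-calculus, two closed terms have the same interpretation iff they have the same B\"ohm tree.
\end{itemize}
\end{theorem}

By i.\ and ii., every continuous map $D\to D$ is non-expansive, and
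\[
d_{\sup}(f,g)\ \le\ d(\Lambda(f),\Lambda(g)).
\]
Together with iii., this shows that $C(D,D)$ is a Lipschitz retract of $D$. It also shows that the pointwise, compact-open and uniform topologies on $C(D,D)$ coincide. So the result does not depend on which of the usual topologies one puts on the function space.

Let $\PP$ be the category of the metric spaces which are bi-Lipschitz equivalent to a retract of $D$, with all continuous maps. We write $\cong$ for bi-Lipschitz equivalence.

\begin{theorem}\label{thm:ccc}
The objects of $\PP$ are complete and separable, and its maps are Lipschitz. Moreover:
\begin{itemize}
\item[i.] $\PP$ is closed under finite products and under $C(-,-)$. The metric $d_{\sup}$ induces the compact-open topology on $C(X,Y)$, and makes it the exponential in the category of all topological spaces. In particular $\PP$ is cartesian closed.
\item[ii.] Every object $X$ has a Lipschitz fixed point operator $C(X,X)\to X$.
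\item[iii.] Every equation $X\cong\Phi(X)$, where $\Phi$ is built from $X$ and $D$ by $\times$ and $C(-,-)$, has a solution in $\PP$.
\item[iv.] Some object $X$ with more than one point satisfies $X\cong C(X,X)$.
\end{itemize}
\end{theorem}

\subsection{From Variables to Paths}

A reflexive metric space has the fixed point property, so it is connected. On the other hand it contains no arc. We therefore connect terms by means of a continuum $L$ which has no continuous self-maps other than the constants and the identity.

We use the points of $L$ as free variables, and call them \emph{labels}. Six labels, the \emph{anchors}, are declared to be other names for six fixed terms. A term $M(z)$ then describes a kind of path $x\mapsto M(x)$, parametrized by $L$. When $x$ reaches an anchor, new redexes appear and the B\"ohm tree changes shape. Away from the anchors, a continuous family of trees has a fixed shape, and the label at each position is a continuous function of $x$. By rigidity this function is constant or is $x$ itself. Thus a continuous family of trees behaves like a single tree with one variable.

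\subsection{From Paths to Complete Spaces}

The space of terms is not complete. Suppose that $x_n$ is at distance $2^{-n}$ from the anchor for $\KK=\lambda xy.x$, and let $M_{n+1}=x_nM_nN$. Then $M_{n+1}$ is close to $M_n$, so the sequence is Cauchy. Yet its limit is not a tree, since a new root is added at each step.

To describe such a limit we \emph{round} to an anchor all labels lying within a radius $s$ of it. For every $s>0$ the rounded sequence stabilizes, and the limit is the family of these rounded trees. Rounding is discontinuous when a label has radius exactly $s$. A single point of $D$ avoids almost all radii, but a continuum of points might meet all of them, and then labels could not be tracked along it. The central step of the paper (Lemma~\ref{lem:common}) excludes this. It uses a second property of $L$, namely that each of its non-degenerate subcontinua splits into two smaller ones.

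\section{Continua and B\"ohm Trees}\label{sec:prelim}

\subsection{A Rigid Space of Labels}

A \emph{continuum} is a non-empty compact connected metric space. It is \emph{non-degenerate} if it has more than one point. We use two standard facts \cite[Ch.~I and V]{Nadler}. First, the intersection of a chain of continua is a continuum. Second, each component of a proper closed subset $E$ of a continuum meets the boundary of $E$ (\emph{boundary bumping}). In particular, each point of a non-degenerate continuum lies in arbitrarily small non-degenerate subcontinua.

\begin{definition}
A non-degenerate continuum $L$ is said to be:
\begin{itemize}
\item a \emph{Cook continuum} if, for every subcontinuum $C\subseteq L$, every continuous map $C\to L$ is constant or is the inclusion;
\item \emph{hereditarily decomposable} if every non-degenerate subcontinuum is the union of two proper subcontinua.
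\end{itemize}
\end{definition}

Both properties pass to non-degenerate subcontinua. Cook's original example \cite{Cook} is hereditarily \emph{in}decomposable, and is not suitable here. We rely on the following result instead.

\begin{theorem}[Ma\'ckowiak \cite{Mackowiak}]\label{thm:mack}
There exists a hereditarily decomposable Cook continuum.
\end{theorem}

\begin{lemma}\label{lem:L}
There exist a hereditarily decomposable Cook continuum $L$ and a dense subset $L_0\subseteq L$ such that $L\setminus L_0$ is infinite and every finite subset of $L_0$ lies in a continuum contained in $L_0$.
\end{lemma}
\begin{proof}
In the continuum of Theorem~\ref{thm:mack}, choose a non-degenerate proper subcontinuum $H$ and a point $p\notin H$. Let $L_0$ be the union of all subcontinua which contain $p$ and miss $H$, and let $L$ be the closure of $L_0$. Then $L$ is a continuum, and $L_0$ has the required property on finite subsets.

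For small $\epsilon>0$, the component of $p$ in $\{x\mid \mathrm{dist}(x,H)\ge\epsilon\}$ contains a point at distance $\epsilon$ from $H$, by boundary bumping. Hence $L$ meets $H$, say at $h$. Suppose that $L\cap H$ is finite. Then some non-degenerate subcontinuum $H'\subseteq H$ meets $L$ exactly at $h$. Consider the map on the continuum $L\cup H'$ which fixes $H'$ and sends $L$ to $h$. It is continuous, is not constant and moves $p$, a contradiction. So $L\cap H$, which is disjoint from $L_0$, is infinite.
\end{proof}

We fix such $L$ and $L_0$, two distinct points $c_0,c_1\in L_0$, and a set $T\subseteq L\setminus L_0$ of six \emph{anchors}. We rescale the metric $d_L$ so that these eight points are at mutual distance at least $3$. The \emph{radius} of $x\in L$ is $\rho(x)=\mathrm{dist}(x,T)$. The function $\rho$ is non-expansive.\subsection{Labelled B\"ohm Trees}

For a set $X$, let $\B(X)$ be the set of all finite or infinite B\"ohm-like trees with free variables in $X$, up to renaming of bound variables. Thus a tree is either $\bot$ or of the form $\lambda y_1\dots y_n.\,h\,A_1\dots A_m$, where $h$ is a variable and the $A_i$ are trees. The elements of $X$ occurring in a tree are its \emph{labels}. A tree has countably many labels. Each $\lambda$-term $M$ with free variables in $X$ has a B\"ohm tree $\BT(M)\in\B(X)$. We identify a normal term with its tree.

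Application $A\cdot B$, abstraction $\lambda z.A$ and simultaneous substitution $A[\sigma]$, for $\sigma:X\to\B(Y)$, are defined on trees by Scott continuity from their finite approximants. We use the following standard properties (see \cite[\S14.3, \S18.3]{Barendregt} and \cite{KKSV}).

\begin{itemize}
\item[(B1)] $A[\sigma][\tau]=A[x\mapsto\sigma(x)[\tau]]$. The tree $A[\sigma]$ only depends on the trees $\sigma(x)$ for $x$ a label of $A$, and each of its labels occurs in one of them.
\item[(B2)] If $\sigma$ sends variables to variables, then $A[\sigma]$ is obtained from $A$ by replacing each label $x$ with $\sigma(x)$.
\item[(B3)] Substitution commutes with application and with abstraction over a fresh variable, and $(\lambda z.A)\cdot B=A[B/z]$.
\item[(B4)] $\BT$ is invariant under $\beta$-conversion, and commutes with the three operations.
\end{itemize}

Let $\one=\lambda xy.xy$, so that $\one\cdot A=\lambda z.A\cdot z$ for $z$ fresh. From now on $\B$ stands for $\B(L)$, a \emph{term} is a $\lambda$-term with free variables in $L$, and $z$ is a variable outside $L$.

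We assign to the six anchors $t\in T$, bijectively, the following \emph{values} $v(t)$:
\[
c_0c_0,\qquad c_0c_1,\qquad c_1c_0,\qquad c_1c_1,\qquad \KK=\lambda xy.x,\qquad \SSS=\lambda xyw.xw(yw).
\]

\begin{definition}
For $0<s<1$, the \emph{rounding} $r_s:\B\to\B$ is the substitution which replaces $x$ with $v(t)$ when $d_L(x,t)\le s$ for some $t\in T$, and fixes all other labels.
\end{definition}

Rounding commutes with application, and $r_u\circ r_s=r_u$ for $s\le u$. Each label of $r_s(A)$ has radius greater than $s$, and is either $c_0$, $c_1$ or a label of $A$.

\section{A Complete Metric on B\"ohm Trees}\label{sec:metric}

In this section we first measure the distance between trees of the same shape. We then average this distance over all roundings, so that trees of different shapes can be close. We write $\mu$ for the Lebesgue measure.

\subsection{Parallel Trees}

Two trees $A,B\in\B$ are \emph{parallel} if they differ only in their labels. In this case there is a unique $U\in\B(L\times L)$ with $A=U[\pi_1]$ and $B=U[\pi_2]$. We call the labels $(p,q)$ of $U$ the \emph{links} of $A$ and $B$. The \emph{crossing set} $\Cr(A,B)\subseteq\mathbb R$ is the union, over all links $(p,q)$, of the closed intervals with endpoints $\rho(p)$ and $\rho(q)$.

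\begin{definition}
If $A,B$ are parallel, we let
\[
\delta(A,B)=\min\Big\{1,\ \sup_{(p,q)\text{ link}}d_L(p,q)+\mu(\Cr(A,B))\Big\},
\]
where $\sup\emptyset=0$. Otherwise we let $\delta(A,B)=1$. The \emph{spectrum} $\Sp(A)\subseteq\mathbb R$ is the closure of the set of radii of the labels of $A$.
\end{definition}

\begin{lemma}\label{lemma:delta}
\leavevmode
\begin{itemize}
\item[i.] $\delta$ is a complete metric on $\B$.
\item[ii.] $\delta(A\cdot A',B\cdot B')\le\delta(A,B)+\delta(A',B')$.
\item[iii.] If $\delta(A,B)<1$ and $s\notin\Cr(A,B)$, then $\delta(r_sA,r_sB)\le\delta(A,B)$. In particular, $r_s$ is continuous at $A$ whenever $s\notin\Sp(A)$.
\item[iv.] $\delta(\one\cdot A,\one\cdot B)\le\max_{i=0,1}\delta(A\cdot c_i,B\cdot c_i)$.
\end{itemize}
\end{lemma}
\begin{proof}
i. The triangle inequality follows from $\Cr(A,C)\subseteq\Cr(A,B)\cup\Cr(B,C)$ for parallel trees. For completeness, suppose that $\delta(A_n,A_{n+1})<2^{-n}$ for all $n\ge1$. The $A_n$ are parallel, and their labels converge at each position, uniformly. Let $A$ be the tree carrying the limit labels. A point of $\Cr(A_n,A)$ lies in $\Cr(A_k,A_{k+1})$ for some $k\ge n$, unless it is one of the countably many radii of labels of $A$. Hence $\delta(A_n,A)\le\sum_{k\ge n}\delta(A_k,A_{k+1})$.

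ii. We may assume that both pairs are parallel, with witnesses $U,U'\in\B(L\times L)$. Then $A\cdot A'=(U\cdot U')[\pi_1]$ and $B\cdot B'=(U\cdot U')[\pi_2]$. By (B2) these trees are parallel, and each of their links is a label of $U$ or of $U'$.

iii. Let $U$ be the witness for $A,B$, and let $(p,q)$ be a link. Since $s\notin\Cr(A,B)$, the radii of $p$ and $q$ are either both greater or both smaller than $s$. In the first case let $\tau(p,q)=(p,q)$. In the second case $p$ and $q$ are within $s$ of the \emph{same} anchor $t$, because $d_L(p,q)<1$ and anchors are at distance at least $3$. We then let $\tau(p,q)$ be $v(t)$ with each $c_i$ replaced by $(c_i,c_i)$. Now $r_sA=U[\tau][\pi_1]$ and $r_sB=U[\tau][\pi_2]$. So these trees are parallel, and their links are links of $A,B$ or pairs $(c_i,c_i)$, which contribute nothing to $\delta$. For the last claim, observe that $\Cr(A,B)$ lies within distance $\delta(A,B)$ of $\Sp(A)$.

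iv. We may assume that the right-hand side is smaller than $1$. Let $P=A\cdot z$ and $Q=B\cdot z$, so that $A\cdot c_i=P[c_i/z]$ and $B\cdot c_i=Q[c_i/z]$. By (B2), $P$ and $Q$ differ only in their free variables. If one of them had $z$ at a position where the other has $y\in L$, then $y$ would be at distance less than $1$ from both $c_0$ and $c_1$, which is impossible. Hence $\lambda z.P$ and $\lambda z.Q$ are parallel, and their links are among those of $A\cdot c_0$ and $B\cdot c_0$.
\end{proof}

Let $\T$ be the closure in $(\B,\delta)$ of the set of B\"ohm trees of terms. It is complete, and it is closed under application by Lemma~\ref{lemma:delta}.ii. The purpose of the crossing set in the definition of $\delta$ is to guarantee the second item below.

\begin{lemma}\label{lemma:T}
\leavevmode
\begin{itemize}
\item[i.] $\T$ is separable.
\item[ii.] If $A\in\T$, then $\mu(\Sp(A))=0$.
\item[iii.] If $A\in\T$ and $s\notin\Sp(A)$, then $r_sA\in\T$.
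\end{itemize}
\end{lemma}
\begin{proof}
i. For a $\lambda$-term $M$ with free variables $z_1,\dots,z_k$ we have
\begin{equation}\label{eq:cell}
\delta\big(\BT(M[\vec p/\vec z]),\BT(M[\vec q/\vec z])\big)\le2\textstyle\sum_id_L(p_i,q_i).
\end{equation}
So the trees of terms form a countable union of continuous images of the spaces $L^k$.

ii. Let $\delta(A,\BT(M))<\epsilon<1$. Each interval in the definition of $\Cr(A,\BT(M))$ contains the radius of one of the finitely many free variables of $M$. Therefore the crossing set is a \emph{finite} union of intervals, and its closure has measure less than $\epsilon$. This closure contains $\Sp(A)$.

iii. Rounding sends trees of terms to trees of terms, and is continuous at $A$.
\end{proof}

\subsection{Towers}

\begin{definition}
A \emph{tower} is a family $a=(a_s)_{0<s<1}$ of trees such that $r_u(a_s)=a_u$ whenever $s\le u$, and such that $a_s\in\T$ for arbitrarily small $s$. A radius $u\in(0,1)$ is \emph{regular} for $a$ if the map $s\mapsto a_s$ is constant in a neighborhood of $u$.
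\end{definition}

\begin{lemma}\label{lemma:regular}
Let $a$ be a tower.
\begin{itemize}
\item[i.] $\mu(\Sp(a_u))=0$ for all $u$.
\item[ii.] If $s<u$ and $u\notin\Sp(a_s)$, then $u$ is regular for $a$. Hence the regular radii form an open set of measure $1$.
\item[iii.] If $u$ is regular for $a$, then $a_u\in\T$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $s<u$ with $a_s\in\T$. The labels of $a_u$ other than $c_0,c_1$ are labels of $a_s$, which gives i. For ii., when $u\notin\Sp(a_s)$ the substitutions $r_w$ and $r_u$ agree on the labels of $a_s$ for all $w$ near $u$. The claim on measure follows from i., by letting $s$ tend to $0$ along a sequence. For iii., take again $s<u$ with $a_s\in\T$, and choose $w>s$ outside $\Sp(a_s)$ and so close to $u$ that $a_w=a_u$. Then $a_u=r_w(a_s)\in\T$ by Lemma~\ref{lemma:T}.iii.
\end{proof}

\begin{definition}\label{def:D}
$D$ is the set of all towers, with
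\[
d(a,b)=\int_0^1\delta(a_s,b_s)\,ds,\qquad\qquad(a\cdot b)_s=a_s\cdot b_s .
\]
\end{definition}

By Lemma~\ref{lemma:regular}, the integrand is locally constant on an open set of full measure, and $a\cdot b$ is a tower. If $d(a,b)=0$, then $a_s=b_s$ for arbitrarily small $s$, hence for all $s$. So $d$ is a metric, bounded by $1$. Integrating Lemma~\ref{lemma:delta}.ii gives
\begin{equation}\label{eq:app}
d(a\cdot a',b\cdot b')\le d(a,b)+d(a',b').
\end{equation}

Each $A\in\T$ defines a tower $[A]=(r_sA)_s$, by Lemma~\ref{lemma:T}. Lemma~\ref{lemma:delta}.iii gives $d([A],[B])\le2\delta(A,B)$, since the radii in the crossing set have measure at most $\delta(A,B)$ when $\delta(A,B)<1$. For a term $M$ we write $[M]$ for $[\BT(M)]$. Then $[MN]=[M]\cdot[N]$, and $\beta$-convertible terms have the same tower. By \eqref{eq:cell}, the map $x\mapsto[x]$ from $L$ to $D$ is continuous. Moreover
\begin{equation}\label{eq:anchor}
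[t]=[v(t)]\qquad\text{for all }t\in T .
\end{equation}

The towers of $c_0$, $c_1$ and of closed terms are constant, and we omit the brackets for them. Integrating Lemma~\ref{lemma:delta}.iv gives
\begin{equation}\label{eq:two}
d(\one\cdot a,\one\cdot b)\le d(a\cdot c_0,b\cdot c_0)+d(a\cdot c_1,b\cdot c_1).
\end{equation}
Since $(\one\cdot a)\cdot e=a\cdot e$, two towers which act in the same way on $c_0$ and $c_1$ act in the same way on every $e\in D$.

\begin{example}
Let $x$ be at distance $\epsilon<1$ from the anchor for $\KK$. The tree $r_s(x)$ is $x$ for $s<\epsilon$, and is $\KK$ otherwise. So $d([x],\KK)=\epsilon$, and $d([xMN],[M])\le\epsilon$ for all terms $M,N$. By \eqref{eq:app}, no context can increase this distance, however often it copies or iterates its argument.
\end{example}

\begin{proposition}\label{prop:polish}
$D$ is complete and separable, and the towers of terms are dense in $D$.
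\end{proposition}
\begin{proof}
If $a_s\in\T$, then $a$ and $[a_s]$ agree from $s$ on, so $d(a,[a_s])\le s$. Thus the image of the continuous map $A\mapsto[A]$ from $\T$ to $D$ is dense. This gives separability and the density of terms.

For completeness, let $(a^n)$ be a sequence with $\sum_nd(a^n,a^{n+1})<\infty$. There is a set $G\subseteq(0,1)$ of measure $1$ such that, for $s\in G$, all $a^n_s$ are in $\T$ and $\sum_n\delta(a^n_s,a^{n+1}_s)<\infty$. For $s\in G$ let $A_s\in\T$ be the limit of the $a^n_s$. By Lemma~\ref{lemma:delta}.iii,
\begin{equation}\label{eq:limit}
A_u=r_u(A_s)\qquad\text{whenever }s,u\in G,\ s<u,\ u\notin\Sp(A_s).
\end{equation}

For $w\in(0,1)$, let $a_w=r_w(A_s)$, where $s\in G$ and $s<w$. This does not depend on $s$. Indeed, given two choices $s,s'$, take $u\in G$ with $s,s'<u<w$ outside the null set $\Sp(A_s)\cup\Sp(A_{s'})$. By \eqref{eq:limit}, both $r_w(A_s)$ and $r_w(A_{s'})$ equal $r_w(A_u)$. It follows that $r_{w'}(a_w)=a_{w'}$ for $w\le w'$.

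Applying \eqref{eq:limit} along a sequence of radii $s\in G$ tending to $0$, we get $a_u=A_u\in\T$ for almost all $u$. So $a$ is a tower, and $d(a^n,a)\to0$ by dominated convergence.
\end{proof}

Although $d$ is an average, it controls each regular level individually.

\begin{lemma}\label{lemma:stable}
For each $u\in(0,1)$, the set $D_u$ of towers for which $u$ is regular is open in $D$, and the map $a\mapsto a_u$ from $D_u$ to $(\B,\delta)$ is continuous.
\end{lemma}
\begin{proof}
Let $a\in D_u$, and choose $\eta>0$ such that $a_s=a_u$ for all $s\in[u-2\eta,u+2\eta]\subseteq(0,1)$. Then every label of $a_u$ has radius greater than $u+2\eta$.

Let $0<\epsilon<\eta$ and $d(a,b)<\epsilon\eta$. Then $\delta(a_u,b_s)<\epsilon$ for some $s\in(u-2\eta,u-\eta)$. So every label of $b_s$ has radius greater than $u+\eta$, and $b$ is constant on $[s,u+\eta]$. Hence $b\in D_u$ and $\delta(a_u,b_u)<\epsilon$.
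\end{proof}

\section{Continuity and Definability}\label{sec:def}

In this section we prove that all continuous maps on $D$ are applications. We first describe the continuous maps from $L$ to $D$, and then use the anchors to reach the whole of $D$.

\subsection{Continuous Families of Towers}

Let us fix a continuous map $g:L\to D$. We say that $u$ is \emph{regular on} a set $C\subseteq L$ if it is regular for $g(x)$ for all $x\in C$.

\begin{lemma}\label{lemma:chart}
If $u$ is regular on a subcontinuum $C$, then there exists $P\in\B(L\cup\{z\})$ such that $g(x)_u=P[x/z]$ for all $x\in C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:stable}, $x\mapsto g(x)_u$ is continuous on $C$. Non-parallel trees are at distance $1$ and $C$ is connected, so all these trees are parallel. The label at a given position is then a continuous function $C\to L$. As $L$ is a Cook continuum, this function is constant or is the inclusion. Let $P$ carry the constant value at the positions of the first kind, and $z$ at the others.
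\end{proof}

The next lemma shows that a common regular radius always exists away from the anchors.

\begin{lemma}\label{lem:common}
Let $C\subseteq L$ be a subcontinuum, and let $0<s<1$ be such that $\rho(x)>s$ for all $x\in C$. Then some $u<s$ is regular on $C$.
\end{lemma}
\begin{proof}
Call a subcontinuum of $C$ \emph{good} if some $u<s$ is regular on it, and \emph{bad} otherwise. Singletons are good by Lemma~\ref{lemma:regular}.ii.

The intersection of a chain of bad subcontinua is bad. Indeed, suppose that $u<s$ is regular on the intersection. Then the intersection lies in the open set $g^{-1}(D_u)$, and by compactness so does some member of the chain.

Suppose that $C$ is bad. By Zorn's lemma it contains a minimal bad subcontinuum $F$, which is non-degenerate. Since $L$ is hereditarily decomposable, $F=F_0\cup F_1$ for proper subcontinua $F_0,F_1$, and these are good by minimality. For $i=0,1$, let $u_i<s$ be regular on $F_i$, and pick $x_i\in F_i$. By Lemma~\ref{lemma:chart}, for $x\in F_i$ each label of $g(x)_{u_i}$ is either $x$ or a label of $g(x_i)_{u_i}$. Therefore
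\[
\Sp(g(x)_{u_i})\ \subseteq\ \Sp(g(x_i)_{u_i})\cup\{\rho(x)\}\qquad\text{for all }x\in F_i .
\]

The two sets $\Sp(g(x_i)_{u_i})$ are null, so we can choose $u$ outside both of them with $\max(u_0,u_1)<u<s$. Since $\rho(x)>s$, we have $u\notin\Sp(g(x)_{u_i})$ for all $x\in F_i$. By Lemma~\ref{lemma:regular}.ii, $u$ is regular on $F_0$ and on $F_1$. So $F$ is good, a contradiction.
\end{proof}

\begin{proposition}\label{prop:paths}
For every continuous $g:L\to D$ there exists $a\in D$ such that $g(x)=a\cdot[x]$ for all $x\in L$.
\end{proposition}
\begin{proof}
Call $(C,u)$ \emph{admissible} if $C\subseteq L_0$ is a continuum containing $c_0$, $c_1$ and some point of radius less than $1$, and $u$ is regular on $C$. By Lemma~\ref{lem:L}, every point of $L_0$ lies in such a continuum $C$. As $C$ is compact and misses $T$, Lemma~\ref{lem:common} shows that $(C,u)$ is admissible for arbitrarily small $u$.

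For admissible $(C,u)$, let $A_{C,u}=\lambda z.P$, with $P$ as in Lemma~\ref{lemma:chart}. Then $A_{C,u}\cdot x=g(x)_u$ for all $x\in C$. Rounding at any $w\ge u$ gives
\begin{equation}\label{eq:level}
r_w(A_{C,u})\cdot r_w(x)=g(x)_w\qquad\text{for all }x\in C .
\end{equation}
The tree $r_w(A_{C,u})$ is fixed by $\one$, and its applications to $c_0$ and $c_1$ are $g(c_0)_w$ and $g(c_1)_w$. By Lemma~\ref{lemma:delta}.iv it depends on $w$ only. Call it $a_w$. Then $a_w$ is defined for all $w\in(0,1)$, and $r_{w'}(a_w)=a_{w'}$ for $w\le w'$.

To prove that $a$ is a tower, it remains to check that $a_u\in\T$ for admissible $(C,u)$. The labels of $A=A_{C,u}$ are labels of $g(c_0)_u$. Hence $a_u=r_u(A)=A$, and $\Sp(A)$ is null. The set $\rho(C)$ is a non-trivial interval, so there is $x\in C$ with $\rho(x)\notin\Sp(A)$. Choose $0<\eta<1$ such that all labels of $A$ are at distance at least $2\eta$ from $x$, and let $0<\epsilon<\eta$.

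Since $u$ is regular for $g(x)$, there is a term $M$ with $\delta(\BT(M),P[x/z])<\epsilon$. Let $M'$ be obtained from $M$ by replacing with $z$ all free variables at distance less than $\eta$ from $x$. In $\BT(M)$, these variables occur exactly at the positions where $P$ has $z$. So $\BT(\lambda z.M')$ is parallel to $A$, and its links with $A$ are among the links of $\BT(M)$ and $P[x/z]$. Thus $\delta(\BT(\lambda z.M'),A)<\epsilon$. This proves $A\in\T$.

Finally, \eqref{eq:level} says that $g(x)=a\cdot[x]$ for all $x\in L_0$. Both sides are continuous in $x$, and $L_0$ is dense in $L$.
\end{proof}

\subsection{From Labels to All Towers}

\begin{theorem}[Definability]\label{thm:def}
For every continuous $f:D\to D$ there exists a unique $a\in D$ such that $\one\cdot a=a$ and $f(b)=a\cdot b$ for all $b\in D$.
\end{theorem}
\begin{proof}
Uniqueness follows from \eqref{eq:two}. By Proposition~\ref{prop:paths} there is $a$ with $f([x])=a\cdot[x]$ for all $x\in L$, and we may replace $a$ with $\one\cdot a$. Let
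\[
Z=\{b\in D\mid f(b)=a\cdot b\}.
\]
This set is closed and contains the tower of every label. We first claim that, for all $e\in D$,
\begin{equation}\label{eq:star}
e\cdot c_0\in Z\ \text{ and }\ e\cdot c_1\in Z\quad\Longrightarrow\quad e\cdot[x]\in Z\ \text{ for all }x\in L .
\end{equation}
Indeed, by Proposition~\ref{prop:paths} there are $e',e''\in D$ such that $f(e\cdot[x])=e'\cdot[x]$ and $a\cdot(e\cdot[x])=e''\cdot[x]$ for all $x\in L$. By hypothesis $e'$ and $e''$ act in the same way on $c_0$ and $c_1$. By \eqref{eq:two} they act in the same way everywhere, which proves the claim.

Call \emph{word} a term built from labels by application alone. We show that $[W]\in Z$ for every word $W$, by induction on the number of applications. If there is none, $W$ is a label. Otherwise $W=W_0\langle xy\rangle$, where $x,y\in L$ and $W_0\langle\ \rangle$ is a word with one hole.

For $i,j\in\{0,1\}$, let $t_{ij}$ be the anchor with value $c_ic_j$. By \eqref{eq:anchor} we have $[W_0\langle c_ic_j\rangle]=[W_0\langle t_{ij}\rangle]$, and this tower is in $Z$ by the induction hypothesis. Applying \eqref{eq:star} to $e=[\lambda z.W_0\langle zc_j\rangle]$ gives $[W_0\langle xc_j\rangle]\in Z$ for $j=0,1$. Applying it again to $e=[\lambda z.W_0\langle xz\rangle]$ gives $[W]\in Z$.

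Every term is $\beta$-convertible to an applicative combination of $\KK$, $\SSS$ and labels \cite[\S7.3]{Barendregt}. Since $\KK$ and $\SSS$ are values of anchors, the tower of every term is the tower of a word. So $Z$ contains the towers of all terms, and $Z=D$ by Proposition~\ref{prop:polish}.
\end{proof}

From the density of terms and \eqref{eq:app} we deduce:

\begin{corollary}
A map $D\to D$ is continuous iff it is a uniform limit of maps $b\mapsto[M]\cdot b$, where $M$ is a term. Every such map is non-expansive.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$D$ is complete and separable by Proposition~\ref{prop:polish}. Let $\Lambda(f)$ be the tower given by Theorem~\ref{thm:def}. Then i.\ is \eqref{eq:app}, ii.\ holds by definition, and iii.\ is \eqref{eq:two}.

For iv., the interpretation in an environment $\xi$ is given as usual by
\[
\model{y}_\xi=\xi(y),\qquad\model{MN}_\xi=\model M_\xi\cdot\model N_\xi,\qquad\model{\lambda y.M}_\xi=\Lambda\big(b\mapsto\model M_{\xi[y:=b]}\big).
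\]
By induction on $M$, the tower $\model M_\xi$ has at level $s$ the tree $\BT(M)[y\mapsto\xi(y)_s]$. In the case of an abstraction, this family is a tower, being an application of a closed term to finitely many towers $\xi(y)$. It is fixed by $\one$ and represents the required function, so we conclude by the uniqueness in Theorem~\ref{thm:def}.

Thus a closed term $M$ is interpreted by the constant tower $\BT(M)$. Distinct trees without labels are not parallel, so their towers are at distance $1$. This proves iv., and shows that $D$ has diameter $1$.
\end{proof}

\section{A Cartesian Closed Category of Polish Spaces}\label{sec:ccc}

We now prove Theorem~\ref{thm:ccc}, by applying to $D$ Scott's calculus of retracts \cite{Scott76}. By Theorem~\ref{thm:def}, the retracts of $D$ are the sets
\[
D^e=\{b\in D\mid e\cdot b=b\},
\]
where $e\in D$ satisfies $e\cdot(e\cdot b)=e\cdot b$ for all $b$. They are closed, hence complete and separable. A continuous map $f:D^e\to D^{e'}$ extends to the continuous map $\bar f(b)=f(e\cdot b)$ on $D$, so it is non-expansive. It follows that all maps of $\PP$ are Lipschitz.

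\subsection{Function Spaces}

We use $\lambda$-notation for elements of $D$. Let $\langle a,b\rangle=\lambda y.yab$, let $\mathsf p_1,\mathsf p_2$ be the closed terms for the two projections, and let
\[
e\otimes e'=\lambda x.\langle e(\mathsf p_1x),e'(\mathsf p_2x)\rangle,\qquad\qquad e\Rightarrow e'=\lambda xy.\,e'(x(ey)).
\]
If $e$ and $e'$ are retractions, so are these two elements.

\begin{proposition}\label{prop:retracts}
Let $X=D^e$ and $X'=D^{e'}$. Then $X\times X'\cong D^{e\otimes e'}$ and $C(X,X')\cong D^{e\Rightarrow e'}$. The pointwise, compact-open and uniform topologies on $C(X,X')$ coincide.
\end{proposition}
\begin{proof}
The set $D^{e\otimes e'}$ consists of the pairs $\langle a,b\rangle$ with $a\in X$ and $b\in X'$. Pairing and the projections are Lipschitz by \eqref{eq:app}, which gives the first claim.

The map $f\mapsto\Lambda(\bar f)$ is a bijection from $C(X,X')$ onto $D^{e\Rightarrow e'}$. Its inverse sends $a$ to the restriction of $b\mapsto a\cdot b$ to $X$. By Theorem~\ref{thm:main},
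\[
d_{\sup}(f,g)\ \le\ d(\Lambda(\bar f),\Lambda(\bar g))\ \le\ \sum_{i=0,1}d\big(f(e\cdot c_i),g(e\cdot c_i)\big)\ \le\ 2\,d_{\sup}(f,g).
\]
So the bijection is bi-Lipschitz, and pointwise convergence implies uniform convergence. The compact-open topology lies between these two topologies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ccc}.i and ii]
Products and $C(-,-)$ preserve bi-Lipschitz equivalence, and singletons are retracts of $D$. So $\PP$ has the stated closure properties by Proposition~\ref{prop:retracts}.

For retracts $X,X'$, evaluation is Lipschitz, since $d(f(x),g(y))\le d_{\sup}(f,g)+d(x,y)$. Conversely, let $Z$ be any topological space and $h:Z\times X\to X'$ be continuous. Its transpose $Z\to C(X,X')$ is continuous for the pointwise topology, hence for $d_{\sup}$. Thus $C(X,X')$ is the exponential.

For ii., let $\YY$ be Curry's fixed point combinator. For $f\in C(X,X)$, the point $\YY\cdot\Lambda(\bar f)$ is fixed by $\bar f$. So it lies in $X$ and is fixed by $f$. It depends on $f$ in a Lipschitz way, by \eqref{eq:app} and the inequalities above.
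\end{proof}

\subsection{Recursive Types}

\begin{proof}[Proof of Theorem~\ref{thm:ccc}.iii and iv]
Given $\Phi$, let $\widehat\Phi(e)$ be the $\lambda$-term obtained by replacing $X$ with a variable $e$, $D$ with $\lambda x.x$, $\times$ with $\otimes$, and $C(-,-)$ with $\Rightarrow$. Let $F=\lambda e.\widehat\Phi(e)$ and $E=\BT(\YY F)$.

Call a tree $A$ \emph{idempotent} if $\lambda x.A\cdot(A\cdot x)=A$. The trees $\bot$ and $\lambda x.x$ are idempotent, and $\otimes$ and $\Rightarrow$ preserve idempotence. Since $\BT(\YY)=\lambda f.f(f(\cdots))$, the tree $E$ is the supremum of the increasing sequence of idempotent trees $\bot,F\cdot\bot,F\cdot(F\cdot\bot),\dots$. By the Scott continuity of the operations on trees, $E$ is idempotent.

Hence the constant tower $E$ is a retraction of $D$, and $E=\widehat\Phi(E)$. By Proposition~\ref{prop:retracts} and induction on $\Phi$,
\[
D^E=D^{\widehat\Phi(E)}\cong\Phi(D^E).
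\]

For iv., use iii.\ to find $S$ in $\PP$ with $S\cong C(S,D)\times S$, and let $X=C(S,D)$. Retracts of $D$ are non-empty, so the constant maps form an isometric copy of $D$ in $X$. By i., currying is a bijection, and it preserves $d_{\sup}$. Therefore
\[
X=C(S,D)\cong C(X\times S,D)\cong C(X,C(S,D))=C(X,X).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:limits}
The objects of $\PP$ are connected, since they have the fixed point property, and they contain no arc, by Rice's theorem \cite{Rice}. So the non-trivial ones are neither ultra-metric nor injective, and lie outside the two familiar cartesian closed categories of metric spaces.

It also follows that the Euclidean line does not embed in any of them. This limitation is shared by every reflexive metric space. Our models thus complement, and do not replace, the liftings of the Euclidean metric in \cite{Pistone}.
\end{remark}

\section{Related Works}

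The closest earlier results are the impossibility theorems of Hofmann and Mislove \cite{HM} and of Rice \cite{Rice}. We know of no published example of a non-trivial reflexive Hausdorff space. Theorem~\ref{thm:main} provides one in Hausdorff $k$-spaces, the setting of those papers, because on $C(D,D)$ the compact-open topology is already metrizable. It also shows that compactness cannot be weakened to completeness in their theorems, even for separable metric spaces.

Salibra \cite{Salibra} proved that every $\lambda$-theory has a topological model with a non-trivial metrizable topology. In that notion of model application must be continuous, but continuous maps need not be representable. The stronger requirement, that continuous and representable maps coincide, is the one considered by Barendregt and van Mill \cite{BvM}. It is the content of Theorem~\ref{thm:def}.

Complete metric spaces have been used in semantics since the work of Arnold and Nivat \cite{AN}. America and Rutten \cite{AR} solve reflexive domain equations in them, using non-expansive maps and a contraction hypothesis on the functor. Escard\'o's model of PCF \cite{Escardo} uses ultra-metrics to count recursion unfoldings. Theorem~\ref{thm:ccc} involves no contraction, and its function spaces contain all continuous maps. The category of all Polish spaces is not cartesian closed, as follows from Arens' theorem \cite{Arens}, so some restriction on objects is necessary.

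Among program metrics, the models of \cite{RP,AGHKC} treat linear and graded calculi, while those of \cite{DGY,Pistone,DHP} treat full simple types with non-numerical distances. Quantitative $\lambda$-theories and their models in metric spaces are studied in \cite{DHLP}, where ultra-metric and injective spaces play the main role. Maestracci and Pistone \cite{MP} quantify B\"ohm trees and reflexive Scott domains by partial metrics, whose topologies are not Hausdorff.

Several of our tools are borrowed. Cook continua are the classical way of realizing prescribed categories of maps in topology \cite{Cook,PT}, and the one we need is due to Ma\'ckowiak \cite{Mackowiak}. The idea of extending a metric from variables to terms goes back to the work of Graev and \'Swierczkowski on free algebras \cite{Swier}. The passage from a reflexive object to recursive types follows Scott \cite{Scott76}. To our knowledge, the metric on towers and the argument of Lemma~\ref{lem:common} are new.

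\section{Conclusion}

We have shown that complete separable metric spaces, with all continuous maps and the sup-metric, can model unrestricted copying, recursion and self-application. We indicate some questions which remain open.

Our proof tracks labels through the positions of a tree, and for this reason it yields the theory of B\"ohm trees. We do not know whether $\lambda\beta$ or $\lambda\beta\eta$ is the theory of a reflexive Polish space.

Moreover, pure closed terms are at distance $0$ or $1$ in $D$, and intermediate distances only arise from labels. For separable terms this is forced once all contexts are non-expansive. It would be interesting to find a reflexive Polish space whose maps are not equicontinuous, and in which a term is the limit of its finite approximants.

Finally, we have not tried to give the labels a computational meaning. A label close to an anchor behaves like a slightly faulty combinator, whose error is not amplified by copying. One may ask whether this describes a useful notion of approximate computation.

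\end{document}
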